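\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\vr}[2]{\mathcal{VR}(#1;#2)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Vietoris--Rips complexes of integer lattices]{Vietoris--Rips Complexes of Integer Lattices:\\ Dimensions Six and Seven, and the Scale $n^2/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

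\subjclass[2020]{Primary 55P10, 55N31, 20F65; Secondary 52C07, 55M20}
\keywords{Vietoris--Rips complex, contractible, integer lattice, word metric, fixed point transfer}

\begin{abstract}
Let $\vr{\Z^n}{r}$ be the Vietoris--Rips complex at scale $r$ of the lattice $\Z^n$ with the Manhattan metric. Zaremsky proved that it is contractible for $r\geq n^2+n-1$ and conjectured that $r\ge n$ suffices. Gupta, Sarkar and Shukla confirmed this for $n\leq 5$. We prove it for $n\leq 7$, and also whenever $r\le 9$. In arbitrary dimension, we show that $\vr{\Z^n}{r}$ is contractible for $r\geq\max\{n,\lfloor (3n-1)^2/32\rfloor\}$, and for $r\geq n^2/8+O(n^{3/2}\log n)$.

If $n\le 7$ or $r\le 5$, we show that the homology of $\vr{\Z^n}{r}$ is generated by that of the unit cubes. We deduce that, for $n\geq5$, the complex $\vr{\Z^n}{3}$ is homotopy equivalent to a wedge of countably infinitely many copies of $\Sp^4$ and $\Sp^7$.
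\end{abstract}

\maketitle

\section{Introduction}

The Vietoris--Rips complex $\vr{X}{r}$ of a metric space $(X,d)$ at scale $r$ has as its simplices the finite subsets of $X$ of diameter at most $r$. A finitely generated group with a word metric acts properly and cocompactly on each of its Vietoris--Rips complexes, so it is useful to know when these are contractible. By a theorem of Rips, this happens at all large scales for hyperbolic groups \cite[Proposition III.$\Gamma$.3.23]{BH}. Recent work treats two-dimensional right-angled Artin groups \cite{HZ,LS} and affine Coxeter groups \cite{DZ}.

This article is about the group $\Z^n$ with its standard word metric, the Manhattan metric $d(x,y)=\sum_i|x_i-y_i|$. Distances are integers, so we take $r$ to be a positive integer. Zaremsky \cite{Z22} asked whether $\vr{\Z^n}{r}$ is contractible for large $r$. Virk \cite{Virk} proved that it is for $r\geq n^2(2n-1)$, and Zaremsky \cite{Z25} lowered the bound to $r\geq n^2+n-1$. The complex is not contractible for $r<n$: it retracts onto the complex of the hypercube $Q_n=\{0,1\}^n$, which has nonzero reduced homology at these scales \cite{AV}. The following statement is a question in \cite{Virk} and a conjecture in \cite{Z25}.

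\begin{conj}[Zaremsky]\label{conj}
The complex $\vr{\Z^n}{r}$ is contractible whenever $r\geq n$.
\end{conj}

Virk \cite{Virk} proved this for $n\leq3$. Gupta, Sarkar and Shukla \cite{GSS} proved it for $n\leq5$, and for $n=6$ when $r\geq10$. We complete dimension six and settle dimension seven.

\begin{theorem}[Theorems \ref{thm:smallr} and \ref{thm:seven}]\label{intro:seven}
For $n\leq7$ and $r\geq n$, the complex $\vr{\Z^n}{r}$ is contractible. It is also contractible whenever $n\leq r\leq 9$.
\end{theorem}

We also improve the general bound of \cite{Z25}, asymptotically by a factor of eight.

\begin{theorem}[Theorem \ref{thm:general}]\label{intro:general}
Let $r\geq n$ and $L=\lfloor\log_2n\rfloor+1$. Then $\vr{\Z^n}{r}$ is contractible if
\[
r\geq\Big\lfloor\frac{(3n-1)^2}{32}\Big\rfloor\qquad\text{or}\qquad r\geq\frac{(n+4L\sqrt n)^2}{8}.
\]
\end{theorem}

For $n=7,8,9,10$ the first bound is $12,16,21,26$, whereas $n^2+n-1$ is $55,71,89,109$. We make no claim about Conjecture \ref{conj} outside the range of these two theorems.

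We use one method for small scales and another for large scales. The first removes the simplices that meet two opposite faces of a box in $\Z^n$. Its easiest case is a counterpart of \cite[Lemmas 3.3 and 3.6]{GSS}, where vertices with a coordinate of absolute value at least $\lfloor r/2\rfloor$ are removed from a link. We get below $\lfloor r/2\rfloor$ by comparing the obstacles in the two faces with each other.

At large scales, the argument of \cite{Z25} takes a centre of a simplex in $\R^n$ and rounds it to a nearby lattice point. We choose the centre and its roundings together, as a zero of a vector field. Dold's fixed point transfer \cite{Dold} makes these choices consistent in homology. The rounding is the same threshold rule in all coordinates, and this limits the total error from the coordinates in which the simplex is wide.

The first method also applies below the scale $n$. It is shown in \cite{GSS} that $\vr{\Z^n}{2}$ is homotopy equivalent to a wedge of $3$-spheres for $n\geq 3$. The next theorem answers the question about scale $3$ asked in \cite[Question 5.2]{GSS}, and proves \cite[Conjecture 5.4]{GSS} in the stated range.

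\begin{theorem}[Theorem \ref{thm:cubes} and Corollary \ref{cor:spheres}]\label{intro:cubes}
If $n\leq7$ or $r\leq5$, then $\vr{\Z^n}{r}$ and $\vr{Q_n}{r}$ have nonzero reduced homology in the same degrees. For $n\geq5$, the complex $\vr{\Z^n}{3}$ is homotopy equivalent to a wedge of countably infinitely many copies of each of $\Sp^4$ and $\Sp^7$.
\end{theorem}

Section \ref{sec:prelim} collects notation and topological tools. Theorems \ref{intro:seven} and \ref{intro:general} are proved in Section \ref{sec:large}, and Theorem \ref{intro:cubes} in Section \ref{sec:small}. Section \ref{sec:conclusion} describes the limits of the methods.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $\ell^1$-norm and $e_i$ for the standard basis vectors. The \emph{support} of a vector $p$ is $\supp p=\{i:p_i\neq0\}$, and $p_S$ is the restriction of $p$ to a set $S$ of coordinates. The \emph{overlap} of two vectors is $\ov(a,b)=\sum_{i:\,a_ib_i>0}\min\{|a_i|,|b_i|\}$, so that
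\begin{equation}\label{eq:overlap}
\|a-b\|=\|a\|+\|b\|-2\ov(a,b).
\end{equation}

A \emph{box} is a product $\prod_i\{a_i,\dots,a_i+M_i\}\subset\Z^n$, and the numbers $M_i\geq0$ are its \emph{sides}. The nearest-point projection of $\Z^n$ onto a box $X$ does not increase distances. It therefore induces a retraction $\vr{\Z^n}{r}\to\vr{X}{r}$.

We identify a simplicial complex with its geometric realization, and homology has integer coefficients. For standard facts from algebraic topology we refer to \cite{Hatcher}. To \emph{delete} a simplex $\tau$ from a complex is to remove all simplices containing $\tau$. If the link of $\tau$ in a finite complex is a cone, then deleting $\tau$ is a sequence of collapses.

\begin{proposition}[{\cite[Theorem 1.5]{GSS}}]\label{prop:sc}
For $r\geq2$, the complex $\vr{\Z^n}{r}$ is simply connected.
\end{proposition}

Indeed, each edge is homotopic to a lattice geodesic, because that geodesic spans a simplex, and each unit square spans a simplex too.

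The next statement is a special case of the fixed point transfer \cite{Dold}. We include the short proof.

\begin{proposition}\label{prop:transfer}
Let $K$ be a finite complex and let $F\colon K\times\R^n\to\R^n$ be continuous. Suppose that, for some $C>0$, we have $c_iF_i(\lambda,c)<0$ whenever $|c_i|>C$. If $U$ is an open set containing $F^{-1}(0)$, then the projection $U\to K$ is surjective on homology.
\end{proposition}

\begin{proof}
Put $W=K\times\R^n$, $Z=F^{-1}(0)$ and $E=\R^n\setminus[-C,C]^n$, so that $K\times E\subseteq W\setminus Z$. Choose generators $\nu\in H_n(\R^n,E)$ and $\xi\in H^n(\R^n,\R^n\setminus0)$. Given $\alpha\in H_k(K)$, take the image of $\alpha\times\nu$ under
\[
H_{k+n}(W,K\times E)\longrightarrow H_{k+n}(W,W\setminus Z)\cong H_{k+n}(U,U\setminus Z),
\]
where the isomorphism is excision. Let $\beta\in H_k(U)$ be its cap product with $F^*\xi$.

By naturality, the image of $\beta$ in $H_k(W)$ is $(\alpha\times\nu)\frown F^*\xi$, where $F$ is now regarded as a map of pairs $(W,K\times E)\to(\R^n,\R^n\setminus0)$. By hypothesis, the straight-line homotopy from $F$ to $(\lambda,c)\mapsto-c$ is a homotopy of maps of pairs. Hence $\beta$ projects to $\pm\alpha$.
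\end{proof}

\section{The complex $\vr{\Z^n}{r}$, $r\geq n$}\label{sec:large}

We begin with small scales. The following definition describes the only obstacle to removing a simplex that meets two opposite faces of a box.

\begin{definition}
Let $M\geq2$. A pair $(A,B)$ of nonempty finite subsets of $\Z^N$ is \emph{$(r,M)$-locked} if the following hold.
\begin{itemize}
\item[(i)] The sets $A$ and $B$ have diameter at most $r$, and $d(x,y)\leq r-M$ for all $x\in A$ and $y\in B$.
\item[(ii)] For each $T\in\{A,B\}$, every $v\in\Z^N$ with $d(v,T)\leq1$ is at distance at least $r$ from some point of $T$.
\end{itemize}
We call $M$ \emph{removable for $(n,r)$} if $\Z^{n-1}$ contains no $(r,M)$-locked pair.
\end{definition}

\begin{lemma}\label{lem:collapse}
Let $M\geq 2$ be removable for $(n,r)$, and let $Y\subset\Z^{n-1}$ be a box. Put
\[
X=Y\times\{0,\dots,M\},\quad X^-=Y\times\{0,\dots,M-1\},\quad X^+=Y\times\{1,\dots,M\}.
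\]
Then $\vr{X}{r}$ collapses onto $\vr{X^-}{r}\cup\vr{X^+}{r}$.
\end{lemma}

\begin{proof}
Delete the simplices $\tau=(A\times\{0\})\cup(B\times\{M\})$ with $A,B\neq\emptyset$ one at a time, in order of decreasing cardinality. What remains is the stated union. When $\tau$ is reached, its link consists of the sets $\eta\subseteq X^-\cap X^+$ for which $\tau\cup\eta$ has diameter at most $r$. We show that this link is a cone.

The pair $(A,B)$ satisfies (i) and is not locked. By symmetry, we may assume that there are $x\in A$ and $v\in\Z^{n-1}$ with $d(v,x)\leq1$ and $d(v,a)\leq r-1$ for all $a\in A$. After projecting $v$ to $Y$, we may assume $v\in Y$.

The point $z=(v,1)\in X^-\cap X^+$ is within distance $r$ of every point of $A\times\{0\}$. Moreover, $d(z,s)\leq d((x,0),s)$ for every $s\in X^+$. Hence $z$ is within distance $r$ of every point of $B\times\{M\}$ and every vertex of the link. So the link is a cone with apex $z$.
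\end{proof}

In the next three lemmas, $(A,B)$ denotes an $(r,M)$-locked pair in $\Z^N$, and
\[
D=r-M,\qquad m(\ell)=\Big\lfloor\frac{\ell-M+1}{2}\Big\rfloor .
\]
Every $x\in A$ has a \emph{partner} $x^*\in A$ with $d(x,x^*)=r$, and likewise in $B$. A \emph{cross vector} is a difference $x-y$ with $x\in A$ and $y\in B$, and its \emph{length} is $\|x-y\|$.

When studying one cross vector, we may translate and reflect coordinates so that $y=0$ and all $x_i\geq0$. We then say that it is \emph{normalized}. The isometry $v\mapsto x-v$ exchanges $x$ and $y$, so the roles of $A$ and $B$ remain symmetric.

\begin{lemma}\label{lem:cross}
Let $x-y$ be a normalized cross vector of length $\ell$ and support $S$, and put $m=m(\ell)$.
\begin{itemize}
\item[(i)] We have $M+1\leq\ell\leq D$, and $x_i\leq m$ for all $i$.
\item[(ii)] If $r$ is odd, then cross vectors of both odd and even length exist.
\item[(iii)] If $x_i=m$, then there are points $x'=me_i+p\in A$ and $y'=x-me_i+q\in B$ such that
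\begin{align*}
d(x,x')&=\ell-m+\|p\|\geq r-1, & d(x',y)&=m+\|p\|,\\
d(y,y')&=\ell-m+\|q\|\geq r-1, & d(x,y')&=m+\|q\|,
\end{align*}
and $\|p_S\|+\|q_S\|\leq D-\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $r=d(x,x^*)\leq\ell+D$, so $\ell\geq M$ and $S\neq\emptyset$. Let $i\in S$, and choose $x'\in A$ with $d(x-e_i,x')\geq r$. Since $d(x,x')\leq r$, we must have $x'_i\geq x_i$ and $d(x,x')\geq r-1$. By \eqref{eq:overlap},
\[
1\leq x_i\leq\ov(x,x')\leq\frac{\ell+D-(r-1)}2=\frac{\ell-M+1}2 .
\]

(ii) The sum $d(x,y)+d(x^*,y)$ has the same parity as $d(x,x^*)=r$.

(iii) Take $x'$ as in (i). Coordinate $i$ accounts for the whole of $\ov(x,x')$, so $x'_j\leq0$ for $j\in S\setminus\{i\}$. Thus $p=x'-me_i$ has $p_i\geq0$, and $p_j\leq0$ for $j\in S\setminus\{i\}$. Symmetrically, we obtain $y'$ with $q_i\leq0$, and $q_j\geq0$ for $j\in S\setminus\{i\}$. These signs give the four distance formulas. They also show that the coordinates in $S$ contribute $\ell+\|p_S\|+\|q_S\|$ to $d(x',y')$, which is at most $D$.
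\end{proof}

In part (iii), if $\ell=D$ then $p_S=q_S=0$. If $\ell=D-1$, then by symmetry we may assume that $p_S=0$.

\begin{lemma}\label{lem:odd}
Let $r=2M+2h+1$ with $h\geq1$. If some cross vector of length $D-1$ has an entry $\pm h$, then $N\geq2\lceil(D-1)/h\rceil-1$.
\end{lemma}

\begin{proof}
Here $D=M+2h+1$, $m(D-1)=h$ and $m(D)=h+1$. Let $x-y$ be the given vector, normalized, with support $S$. Then $|S|\geq\lceil(D-1)/h\rceil$.

Lemma \ref{lem:cross}(iii) gives $x'=he_i+p\in A$ with $D-1-h\leq\|p\|\leq D-h$, and we may assume $p_S=0$. It suffices to show that $h\,|\supp p|\geq D-1-h$. If $\|p\|=D-1-h$, this holds because $x'-y$ has length $D-1$, so its entries have absolute value at most $h$. If $\|p\|=D-h$, it holds unless $p$ has two entries of absolute value $h+1$.

Suppose then that $\|p\|=D-h$ and $|p_j|=|p_k|=h+1$ with $j\ne k$. Apply Lemma \ref{lem:cross}(iii) to the cross vector $x'-y$, which has length $D$, at the coordinate $j$. We obtain $y''\in B$ with $y''_k=x'_k$ and
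\[
r-1\leq d(y,y'')=D-2(h+1)+d(x',y'')\leq2D-2(h+1)=r-1 .
\]
Thus $d(y,y'')$ is even, so $d(x,y'')\equiv D-1\pmod 2$. Hence $x-y''$ has length at most $D-1$. But $k\notin S$, so its $k$th entry has absolute value $h+1$. This contradicts Lemma \ref{lem:cross}(i).
\end{proof}

\begin{lemma}\label{lem:removable}
An integer $M\geq2$ is removable for $(n,r)$ in each of the following cases:
\begin{itemize}
\item[(a)] $r\leq2M+1$;
\item[(b)] $r=2M+2$ and $n\leq r+1$;
\item[(c)] $r=2M+3$ and $n\leq r$;
\item[(d)] $M=3$, $r=10$ and $n\leq7$;
\item[(e)] $M=3$, $r=11$ and $n\leq7$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $(A,B)$ is a locked pair in $\Z^N$, where $N=n-1$. Below, (i)--(iii) refer to Lemma \ref{lem:cross}.

\smallskip\noindent\textbf{Case (a).}
Here $D\leq M+1$. By (i), every cross vector has length $M+1=D$. Then $r=2M+1$ is odd, contrary to (ii).

\smallskip\noindent\textbf{Case (b).}
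Cross vectors have length $M+1$ or $M+2=D$, and entries in $\{0,\pm1\}$. If $x-y$ has length $M+1$, then (iii) gives $d(x',y)\geq M+2$. So there is a normalized cross vector $x-y$ of length $D$. Its support $S$ has $M+2$ elements.

For $j\in S$, applying (iii) at some $i\in S\setminus\{j\}$ gives $y'\in B$ with $y'_j=1$. Since $x^*-y'$ is a cross vector, $x^*_j\geq0$. By \eqref{eq:overlap}, $\|x^*\|=M+2\ov(x,x^*)$, which forces $\|x^*\|=M+2$ and $\ov(x,x^*)=1$. Thus $x^*$ has one nonzero entry in $S$ and $M+1$ outside $S$. Hence $N\geq2M+3=r+1$, a contradiction.

\smallskip\noindent\textbf{Case (c).}
By (i) and (ii), some cross vector has length $M+2=D-1$, and its nonzero entries are $\pm1$. Lemma \ref{lem:odd} with $h=1$ gives $N\geq2M+3=r$, a contradiction.

\smallskip\noindent\textbf{Case (d).}
Here $N\leq6$ and $D=7$. Cross vectors have length $\ell\in\{4,5,6,7\}$ and entries of absolute value at most $2$. In the situation of (iii), the vectors $p$ and $-q$ agree with cross vectors outside $S$. So $\|p_S\|$ and $\|q_S\|$ are both at least $9-\ell+m-2(6-|S|)$. Their sum is at most $7-\ell$, whence
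\[
4|S|\leq13+\ell-2m .
\]
This excludes $\ell=4$ and $\ell=5$, where $m=1$ and $|S|=\ell$. It also shows that a cross vector of length $6$ with an entry $\pm2$ has only three nonzero entries, all equal to $\pm2$.

A cross vector of length $7$ has an entry $\pm2$, and $|S|\geq4$. Apply (iii) to it, with $p_S=0$. Then $4\leq\|p\|\leq2(6-|S|)\leq4$, so $x'-y$ has length $6$. Thus cross vectors of length $6$ exist in any case.

Let $x-y$ be any normalized cross vector of length $6$. Then $\|x^*\|=4+2\ov(x,x^*)$, so
\begin{equation}\label{eq:six}
\|x^*\|=6,\qquad \ov(x,x^*)=1 .
\end{equation}
In particular, $x$ and $x^*$ cannot both have only even entries. So one of them has six entries $\pm1$. We may therefore assume that $N=6$, $y=0$ and $x=(1,\dots,1)$.

By \eqref{eq:six}, $x^*$ now has exactly one positive entry. That entry is at most $2$, so the coordinate sum of $x^*$ is at most $-2$. Symmetrically, the coordinate sum of $y^*$ is at least $8$. Hence $d(x^*,y^*)\geq10>D$, a contradiction.

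\smallskip\noindent\textbf{Case (e).}
Here $N\leq 6$, $D=8$, and cross vectors have entries of absolute value at most $3$. By (i) and (ii), one of them has length $5$ or $7$.

If the length is $5$, then $m=1$ and $|S|=5$, and (iii) gives $\|p\|,\|q\|\geq6$. At most one coordinate lies outside $S$. So $\|p_S\|+\|q_S\|\geq6>D-5$, a contradiction. If the length is $7$, then some entry is $\pm2$. Lemma \ref{lem:odd} with $h=2$ gives $N\geq7$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:smallr}
Let $r\geq n$. If $r\leq9$, or if $n\leq7$ and $r\leq11$, then $\vr{\Z^n}{r}$ is contractible.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:removable}, every $M\geq3$ is removable for $(n,r)$. We show by induction on $|X|$ that $\vr{X}{r}$ is contractible for every box $X$.

If all sides of $X$ are at most $2$, then some point of $X$ is within distance $n\leq r$ of all the others, and $\vr{X}{r}$ is a cone. Otherwise, apply Lemma \ref{lem:collapse} to a side $M\geq3$. The complexes of the boxes $X^-$, $X^+$ and $X^-\cap X^+$ are contractible by induction, so $\vr{X}{r}$ is contractible too.

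Every finite subcomplex of $\vr{\Z^n}{r}$ lies in the complex of a box. The result follows from Whitehead's theorem.
\end{proof}

We turn to large scales. The next definition records what happens when the roundings of a median of a simplex are too far from its vertices. Integrals without limits are taken over $[0,1)$.

\begin{definition}\label{def:config}
An \emph{$(n,r)$-configuration} consists of step functions $u\colon[0,1)\to\R^n$ and $\eps\colon[0,1)\to\{\pm1\}^n$, and numbers $t_1,\dots,t_n\in[0,1]$. Writing
\[
\omega_i=\int|u_i|,\qquad\gamma_i=\int_0^{t_i}\eps_i,
\]
we require the following:
\begin{itemize}
\item[(C1)] $\int\eps_i=0$ and $\eps_iu_i=|u_i|$ for every $i$;
\item[(C2)] $\|u(s)-u(t)\|\leq r$ for all $s,t$;
\item[(C3)] $\omega_i\geq1/2$ whenever $t_i>0$;
\item[(C4)] $\sum_i(\omega_i+\gamma_i)\geq r+1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $r\geq\max\{n,2\}$. If there is no $(n,r)$-configuration, then $\vr{\Z^n}{r}$ is contractible.
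\end{lemma}

\begin{proof}
Put $\Delta=\vr{\Z^n}{r}$. By Proposition \ref{prop:sc} and the theorems of Hurewicz and Whitehead, it suffices to show that $H_k(K)\to H_k(\Delta)$ is zero for every $k\geq1$ and every nonempty finite subcomplex $K$. We write a point of $K$ as $\lambda=(\lambda_y)$, in barycentric coordinates indexed by the vertices $y$ of $K$.

\smallskip\noindent\textbf{Step I: rounding.}
Let $\psi\colon\R\to\R$ be the continuous function that, for each $j\in\Z$, equals $j$ on $[j-\frac14,j+\frac14]$ and is affine on $[j+\frac14,j+\frac34]$. Let $\varphi(s)=\max\{-1,\min\{1,4s\}\}$. Then
\begin{equation}\label{eq:phi}
\varphi(j-s)=\sgn(j-\psi(s))\qquad\text{for } j\in\Z \text{ with } j\neq\psi(s).
\end{equation}
We apply $\psi$, $\varphi$ and $\lfloor\cdot\rfloor$ to vectors coordinatewise.

For $c\in\R^n$ and $z\in\Z^n$, let $w_z(c)$ be the length of the interval
\[
\{t\in[0,1):\lfloor\psi(c)+(t,\dots,t)\rfloor=z\}.
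\]
These numbers are continuous in $c$ and sum to $1$. They are the barycentric coordinates of $\psi(c)$ in Freudenthal's triangulation \cite{Freudenthal}. The points $z$ with $w_z(c)>0$ are at most $n+1$ vertices of a unit cube, and they are totally ordered coordinatewise. Since $r\geq n$, they span a simplex of $\Delta$. Thus $w=(w_z)$ is a continuous map $\R^n\to\Delta$.

\smallskip\noindent\textbf{Step II: a vector field.}
Call a pair $(y,z)$, with $y$ a vertex of $K$ and $z\in\Z^n$, \emph{far} if $d(y,z)\geq r+1$. Define continuous functions on $K\times\R^n$ by
\[
\mu(\lambda,c)=\sum_{(y,z)\text{ far}}\lambda_yw_z(c),\qquad
F(\lambda,c)=\sum_{(y,z)\text{ far}}\lambda_yw_z(c)\,\varphi(y-c).
\]
If $|c_i|$ exceeds a constant depending only on $K$ and $r$, then all pairs with $w_z(c)>0$ are far and $F_i(\lambda,c)=-\sgn c_i$. So $F$ satisfies the hypothesis of Proposition \ref{prop:transfer}.

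We claim that $\mu$ vanishes wherever $F$ does. Suppose instead that $F(\lambda,c)=0$ and $\mu(\lambda,c)>0$. Write each $\varphi(y-c)$ as a convex combination of vectors $\eps\in\{\pm1\}^n$, and divide the sum defining $F$ by $\mu$. This gives a probability measure, supported on finitely many triples $(y,z,\eps)$ with $(y,z)$ far, under which $\eps$ has mean zero. List the triples in its support in increasing order of $z$, and assign to them consecutive subintervals of $[0,1)$ whose lengths are their probabilities. In this way $y$, $z$ and $\eps$ become step functions on $[0,1)$.

Put $o_i=\psi(c_i)$ if this is an integer, and $o_i=\lfloor\psi(c_i)\rfloor+\frac12$ otherwise. Let $u=y-o$. We have $\eps_i=\varphi(y_i-c_i)$ wherever the right side is $\pm1$, so \eqref{eq:phi} gives (C1). Condition (C2) holds because the vertices $y$ with $\lambda_y>0$ span a simplex.

If $\psi(c_i)$ is an integer, then $z_i=o_i$ throughout. We put $t_i=0$, so that $\int|y_i-z_i|=\omega_i+\gamma_i$. Otherwise $|u_i|\geq\frac12$ throughout, and there is $t_i\in[0,1]$ such that $z_i-o_i$ equals $-\frac12$ on $[0,t_i)$ and $\frac12$ on $[t_i,1)$. In that case $|y_i-z_i|=|u_i|-\eps_i(z_i-o_i)$. Since $\int\eps_i=0$, we again get $\int|y_i-z_i|=\omega_i+\gamma_i$.

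So (C3) holds, and (C4) follows from $d(y,z)\geq r+1$. We have built an $(n,r)$-configuration, which proves the claim.

\smallskip\noindent\textbf{Step III: a null-homotopy.}
Choose $\theta>0$ smaller than $1/(n+1)$ and smaller than the reciprocal of the number of vertices of $K$. By Step II, the open set $U=\{\mu<\theta^2\}$ contains $F^{-1}(0)$.

For $(\lambda,c)\in U$, let $\lambda'$ and $w'$ be the points of $\Delta$ whose barycentric coordinates are proportional to $\max\{\lambda_y-\theta,0\}$ and $\max\{w_z(c)-\theta,0\}$, respectively. By the choice of $\theta$, they are well defined and depend continuously on $(\lambda,c)$. If $\lambda_y>\theta$ and $w_z(c)>\theta$, then $(y,z)$ is not far. Hence any two consecutive points in the list
\[
\lambda,\quad\lambda',\quad w',\quad w(c)
\]
lie in a common simplex of $\Delta$.

Straight-line homotopies now show that the composite $U\to K\to\Delta$ is homotopic to $(\lambda,c)\mapsto w(c)$. This map factors through $\R^n$, so it is null-homotopic. By Proposition \ref{prop:transfer}, $H_k(U)\to H_k(K)$ is onto. Therefore $H_k(K)\to H_k(\Delta)$ is zero.
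\end{proof}

In the next three lemmas we fix an $(n,r)$-configuration and put $\rho=r-\sum_i\omega_i$. Condition (C4) becomes
\begin{equation}\label{eq:error}
1+\rho\leq\sum_i\gamma_i .
\end{equation}

\begin{lemma}\label{lem:coupling}
For every step function $f\colon[0,1)\to[-1,1]$ with $\int f=0$,
\[
\sum_i\omega_i\Big(\int f\eps_i\Big)^2\leq\rho .
\]
\end{lemma}

\begin{proof}
Fix $i$, put $\kappa=\int f\eps_i\in[-1,1]$, and define
\[
a(s,t)=\begin{cases}\eps_i(s)\,(1-f(s)f(t))&\text{if }\eps_i(s)\neq\eps_i(t),\\
\kappa\,(f(t)-f(s))&\text{if }\eps_i(s)=\eps_i(t).\end{cases}
\]
This function is antisymmetric. Since $|f(t)-f(s)|\leq1-f(s)f(t)$, it satisfies $|a(s,t)|\leq1-f(s)f(t)$.

By (C1), each of the sets $\{\eps_i=\pm1\}$ has measure $\frac12$, and the integral of $f$ over it is $\pm\kappa/2$. Hence
\[
\int a(s,t)\,dt=\frac{\eps_i(s)+\kappa f(s)}2+\frac{\kappa^2\eps_i(s)-\kappa f(s)}2=\frac{1+\kappa^2}2\,\eps_i(s).
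\]
By antisymmetry and (C1),
\begin{align*}
(1+\kappa^2)\,\omega_i&=\iint a(s,t)\,(u_i(s)-u_i(t))\,ds\,dt\\
&\leq\iint(1-f(s)f(t))\,|u_i(s)-u_i(t)|\,ds\,dt .
\end{align*}
Now sum over $i$. The kernel $1-f(s)f(t)$ is nonnegative and has integral $1$, so by (C2) the right sides add up to at most $r$.
\end{proof}

Taking $f=\eps_i$ gives $\omega_i\leq\rho$. In particular $\rho\geq r/(n+1)>0$, which is the analogue here of Bohnenblust's bound on the Jung constant \cite{Bohnenblust}. Put $x_i=\omega_i/\rho$. For every $f$ as in the lemma, we then have
\begin{equation}\label{eq:x}
0\leq x_i\leq1,\qquad\sum_ix_i=\frac r\rho-1,\qquad\sum_ix_i\Big(\int f\eps_i\Big)^2\leq1 .
\end{equation}

\begin{lemma}\label{lem:bound1}
We have $r\leq(3n-1)^2/32-1$.
\end{lemma}

\begin{proof}
Let $f$ equal $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$, and put $\kappa_i=\int f\eps_i$. The function $g_i(t)=\int_0^t\eps_i$ is $1$-Lipschitz, vanishes at $0$ and $1$, and equals $\kappa_i/2$ at $\frac12$. So
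\[
g_i(t)\leq\tfrac12-|t-\tfrac12|\qquad\text{and}\qquad g_i(t)\leq\tfrac{\kappa_i}2+|t-\tfrac12|.
\]
Adding these at $t=t_i$ gives $4\gamma_i\leq1+\kappa_i$.

Let $I=\{i:t_i>0\}$, so that $\gamma_i=0$ for $i\notin I$. For $i\in I$, (C3) gives $(1-x_i)(2\rho x_i-1)\geq0$, that is, $1/x_i\leq2\rho+1-2\omega_i$. The right side is positive for every $i$. Therefore
\[
\sum_{i\in I}\frac1{x_i}\leq P:=\sum_{i=1}^n(2\rho+1-2\omega_i)=2(n+1)\rho+n-2r .
\]
By \eqref{eq:x} and the Cauchy--Schwarz inequality, $\sum_{i\in I}\kappa_i\leq\sqrt P$. Using \eqref{eq:error} and the inequality of arithmetic and geometric means, we get
\[
4+4\rho\leq n+\sqrt P\leq n+\frac{2P}{n+1}+\frac{n+1}8=n+4\rho+\frac{2n-4r}{n+1}+\frac{n+1}8 .
\]
This rearranges to $32r\leq9n^2-6n-31$.
\end{proof}

\begin{lemma}\label{lem:bound2}
With $L=\lfloor\log_2n\rfloor+1$, we have $8r\leq(n-1+4L\sqrt n)^2$.
\end{lemma}

\begin{proof}
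Let $\mathcal J$ be a finite family of disjoint subintervals of $[0,1)$. For a choice of signs, let $g=\sum_{J\in\mathcal J}\pm\mathbf 1_J$, and apply \eqref{eq:x} to $f=\frac12(g-\int g)$. Averaging over all choices of signs, and using $\int\eps_i=0$, gives
\begin{equation}\label{eq:disjoint}
\sum_ix_i\sum_{J\in\mathcal J}\Big(\int_J\eps_i\Big)^2\leq4 .
\end{equation}

Order the coordinates so that $t_1\leq\dots\leq t_n$, and put $t_0=0$. For $0\leq h<L$, let $\mathcal J_h$ consist of the intervals $[t_{k2^h},t_{(k+1)2^h})$ with $k\geq0$ and $(k+1)2^h\leq n$. The binary expansion of $i$ writes $[0,t_i)$ as a disjoint union of at most one interval from each $\mathcal J_h$. Hence
\[
\gamma_i^2\leq L\sum_{h=0}^{L-1}\sum_{J\in\mathcal J_h}\Big(\int_J\eps_i\Big)^2 .
\]
Now \eqref{eq:disjoint} gives $\sum_ix_i\gamma_i^2\leq4L^2$, and so $\sum_ix_i\gamma_i\leq2L\sqrt n$.

By (C1), $\gamma_i\leq\frac12$ for every $i$. Thus \eqref{eq:error} and \eqref{eq:x} yield
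\[
1+\rho\leq\sum_i\frac{1-x_i}2+\sum_ix_i\gamma_i\leq\frac12\Big(n+1-\frac r\rho\Big)+2L\sqrt n .
\]
It follows that $\sqrt{8r}\leq2\rho+r/\rho\leq n-1+4L\sqrt n$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $r\geq n$ and $L=\lfloor\log_2n\rfloor+1$. If $r\geq\lfloor(3n-1)^2/32\rfloor$ or $r\geq(n+4L\sqrt n)^2/8$, then $\vr{\Z^n}{r}$ is contractible.
\end{theorem}

\begin{proof}
If $r=1$, then $n=1$ and the complex is a line. Let $r\geq2$. By Lemma \ref{lem:bound1} or Lemma \ref{lem:bound2}, there is no $(n,r)$-configuration, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:seven}
For $n\leq7$ and $r\geq n$, the complex $\vr{\Z^n}{r}$ is contractible.
\end{theorem}

\begin{proof}
Theorem \ref{thm:smallr} covers $r\leq11$. Since $\lfloor(3n-1)^2/32\rfloor\leq12$, Theorem \ref{thm:general} covers $r\geq12$.
\end{proof}

\section{The complex $\vr{\Z^n}{r}$, $r<n$}\label{sec:small}

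When sides of length $2$ are also removable, Lemma \ref{lem:collapse} reduces the lattice to its unit cubes, that is, to the translates of $Q_n$.

\begin{theorem}\label{thm:cubes}
Suppose that $n\leq7$ or $r\leq5$.
\begin{itemize}
\item[(i)] The group $\widetilde H_k(\vr{\Z^n}{r})$ is generated by the images of the groups $\widetilde H_k(\vr{Q}{r})$, where $Q$ runs over the unit cubes. It is nonzero if and only if $\widetilde H_k(\vr{Q_n}{r})$ is nonzero.
\item[(ii)] If $r\geq2$ and $\vr{Q_n}{r}$ is homotopy equivalent to a wedge of spheres, then $\vr{\Z^n}{r}$ is homotopy equivalent to a wedge of countably infinitely many copies of $\vr{Q_n}{r}$.
\end{itemize}
\end{theorem}

\begin{proof}
If $r\geq n$, then $n\leq7$, and both complexes are contractible by Theorem \ref{thm:seven}. So let $r<n$. Then $r\leq5$ or $(n,r)=(7,6)$, and every $M\geq2$ is removable by Lemma \ref{lem:removable}(a),(b). Write $G_k(X)=\widetilde H_k(\vr{X}{r})$.

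Let $X$ be a box with a side $M\geq2$, and use the notation of Lemma \ref{lem:collapse}. The complex of $X^-$ retracts onto that of $X^-\cap X^+$. So the Mayer--Vietoris sequence breaks into split short exact sequences
\begin{equation}\label{eq:MV}
0\to G_k(X^-\cap X^+)\to G_k(X^-)\oplus G_k(X^+)\to G_k(X)\to0 .
\end{equation}
By induction, $G_k(X)$ is generated by classes from boxes with all sides at most $1$. Each such box lies in a unit cube. Since $\vr{Q_n}{r}$ is a retract of $\vr{\Z^n}{r}$, this proves (i).

Under the hypothesis of (ii), $G_k(X)$ is free when all sides of $X$ are at most $1$, being a summand of $G_k(Q_n)$. By \eqref{eq:MV}, it is free for every box. The group $G_k(\Z^n)$ is the direct limit of a sequence of such groups under split injections, so it is free and countable.

Consider the cubes $Q_n+(2j,\dots,2j)$ for $j\in\Z$. The projection onto one of them sends each of the others to a point. Hence $G_k(\Z^n)$ has infinite rank whenever $G_k(Q_n)\neq0$.

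By (i), every class in $G_k(\Z^n)$ lies in the image of the Hurewicz homomorphism. Representing a basis by spheres gives a homology isomorphism from a wedge of spheres to $\vr{\Z^n}{r}$. By Proposition \ref{prop:sc}, the spheres have dimension at least $2$ and both spaces are simply connected. So this map is a homotopy equivalence.
\end{proof}

\begin{corollary}\label{cor:spheres}
\leavevmode
\begin{itemize}
\item[(i)] For $n\geq5$, the complex $\vr{\Z^n}{3}$ is homotopy equivalent to a wedge of countably infinitely many copies of each of $\Sp^4$ and $\Sp^7$.
\item[(ii)] For $3\leq n\leq7$, the complex $\vr{\Z^n}{n-1}$ is homotopy equivalent to a wedge of countably infinitely many spheres of dimension $2^{n-1}-1$. In particular, only $\Sp^7$ occurs in $\vr{\Z^4}{3}$.
\end{itemize}
\end{corollary}

\begin{proof}
Feng \cite{Feng} proved that, for $n\geq5$, the complex $\vr{Q_n}{3}$ is homotopy equivalent to a wedge of spheres of dimensions $4$ and $7$, with both dimensions occurring. The complex $\vr{Q_n}{n-1}$ is the join of the $2^{n-1}$ antipodal pairs of $Q_n$, so it is a sphere of dimension $2^{n-1}-1$. Now apply Theorem \ref{thm:cubes}(ii).
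\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

We have shown that, for $n\leq7$, the complex $\vr{\Z^n}{r}$ is contractible exactly when $r\geq n$. We have not determined all the dimensions in which this holds. In dimension eight, Theorems \ref{thm:smallr} and \ref{thm:general} leave six scales undecided.

\begin{ques}
Is $\vr{\Z^8}{r}$ contractible for $10\leq r\leq15$?
\end{ques}

We also do not claim that the constant $1/8$ in Theorem \ref{thm:general} is optimal. It is, however, the best that Lemma \ref{lem:criterion} can give.

To see this, let $m\geq8$ be a power of two. Consider the $m-1$ nonconstant Walsh functions that are constant on the intervals $[j/m,(j+1)/m)$. One of them is the function $f$ in the proof of Lemma \ref{lem:bound1}. Take $m$ coordinates with $u_i=f/2$ and $t_i=1/2$. For each of the other $m-2$ functions $\chi$, take one coordinate with $u_i=m\chi/2$. Put $t_i=1/4$ for the two of these that are constant on quarters, and $t_i=1/m$ for the rest. Let $\eps_i=\sgn u_i$.

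Distinct values of $u$ are then at distance $r=m^2/2$, and
\[
\sum_i\omega_i=r-\frac m2,\qquad\sum_i\gamma_i=\frac m2+\frac12+\frac{m-4}m\geq\frac m2+1 .
\]
This is an $(n,r)$-configuration with $n=2m-2$ and $r=(n+2)^2/8$. Its existence does not imply that $\vr{\Z^n}{r}$ fails to be contractible.

\begin{ques}
Is there a constant $c<1/8$ such that $\vr{\Z^n}{r}$ is contractible for all large $n$ and all $r\geq cn^2$?
\end{ques}

\end{document}
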